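\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Invariant random subgroups of connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
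We describe the invariant random subgroups (IRSs) of an arbitrary connected Lie group in terms of discrete IRSs of semisimple groups. We deduce that the Stuck--Zimmer theorem extends to a connected Lie group exactly when the group has no simple quotient of real rank one: up to rotations, every ergodic IRS is then a random lattice in a quotient of two normal subgroups. If moreover the radical is nilpotent and there are no compact factors, every ergodic IRS is homogeneous. This extends the classification of Biringer, Bowen and Tamuz for $\R^d\rtimes\SL_d(\R)$, and corrects it for $d=2$.
\end{abstract}

\tableofcontents

\section{Introduction}

All Lie groups in this paper are real and second countable. A Lie group $G$ acts by conjugation on the set $\Sub_G$ of its closed subgroups, which is compact in the Chabauty topology.

\begin{defn}
Let $D\le G$. A random closed subgroup of $G$ is \emph{$D$-invariant} if its law is preserved by $D$, and \emph{$D$-ergodic} if its law is also ergodic for $D$. When $D=G$ we speak of an \emph{invariant random subgroup} (IRS) and of an \emph{ergodic} IRS.
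\end{defn}

This notion goes back to \cite{AGV,Bowen,Vershik}. The IRSs of $G$ are exactly the stabilizers of random points in probability measure preserving actions \cite[Theorem 2.6]{7s}. A closed subgroup $G_1$ has \emph{finite covolume} if $G/G_1$ carries an invariant probability measure. In that case, an IRS of $G_1$ with law $\nu$ \emph{induces} an IRS of $G$, with law $\int_{G/G_1}g_*\nu\,dg$. Random conjugates of lattices are the basic example.

Most of what is known about IRSs of Lie groups concerns semisimple groups. When all simple factors have real rank at least two, the Stuck--Zimmer theorem \cite{SZ} shows that every ergodic IRS comes from normal subgroups and lattices. It has been extended to irreducible actions of many products with rank one factors \cite{Creutz,HT}, most recently by Machado--Yifrach \cite{MY}. Rank one groups themselves have many exotic IRSs \cite{7s2}. For groups with a radical, the closest earlier work is that of Biringer--Bowen--Tamuz \cite{BBT}, who treat $\R^d\rtimes\SL_d(\R)$ and the parabolic subgroups of $\SL_d(\R)$. There are also general results on amenable IRSs \cite{BDL}, on compact IRSs \cite{CGGL}, and on the conjugacy of stabilizers \cite{GS}.

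Our aim is to treat all connected Lie groups at once. Rotations have to be allowed for: a uniformly random line in $\R^2$ is an ergodic IRS of $\R^2\rtimes\mathrm{SO}(2)$, and it has finite covolume in no normal subgroup. We therefore use the following variant of the discompact radical of an algebraic group \cite{Shalom}.

\begin{defn}
An element $g$ of a connected Lie group $G$ is \emph{positive} if all eigenvalues of $\Ad g$ are positive real numbers. We write $G^+$ for the closed normal subgroup generated by the positive elements.
\end{defn}

The group $G^+$ contains the nilradical and the noncompact simple factors of a Levi subgroup. So $G^+=G$ for nilpotent groups, and for all groups $\R^d\rtimes S$ with $S$ semisimple without compact factors. By the ergodic decomposition, every IRS of $G$ is an average of $G^+$-ergodic random subgroups.

\subsection{IRSs of groups without rank one quotients}

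\begin{thm}[Stuck--Zimmer for Lie groups]\label{thm:main}
For a connected Lie group $G$, the following are equivalent.
\begin{enumerate}
\item No quotient of $G$ is a simple Lie group of real rank one.
\item For every $G^+$-ergodic random subgroup $H$ of $G$ there are closed subgroups $M\lhd L$ of $G$, both normalized by $G^+$, such that almost surely $H^0=M$ and $H/M$ is a lattice in $L/M$.
\end{enumerate}
\end{thm}

When $G=G^+$, the second condition says that every ergodic IRS is a random lattice in a quotient of two normal subgroups of $G$. In general, $M$ and $L$ can be taken to be normal up to a compact group of automorphisms; see Remark \ref{rem:torus}. We also prove versions for irreducible actions and for groups with finitely many components (Corollaries \ref{cor:irr} and \ref{cor:components}).

Unlike in the semisimple case, the lattice need not lie in a single conjugacy class. For example, a Haar random unimodular lattice in $\R^6$ is an ergodic IRS of $(\R^3\oplus\R^3)\rtimes\SL_3(\R)$. For groups generated by unipotents we can describe its law.

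\begin{thm}[Homogeneity]\label{thm:homog}
Let $G$ be a simply connected Lie group whose radical is nilpotent and whose simple Levi factors, if any, all have real rank at least two. Let $H$ be an ergodic IRS of $G$ and let $M=H^0$. Then there are
\begin{itemize}
\item closed subgroups $M\le E\lhd G_1$, with $G_1$ of finite covolume in $G$,
\item a cocompact lattice $H_0/M$ in $E/M$, and
\item a connected Lie group $B$ of automorphisms of $E/M$, in which the stabilizer $B_0$ of $H_0/M$ is a lattice,
\end{itemize}
such that $H$ is induced from the IRS $\beta(H_0)$ of $G_1$, where $\beta B_0$ is Haar random in $B/B_0$.
\end{thm}

Simple connectivity is no restriction, since IRSs lift to the universal cover. The assumption on the radical cannot be dropped. If $\R$ acts on $\R^2$ by $\mathrm{diag}(e^t,e^{-t})$, then every invariant probability measure of the geodesic flow on $\SL_2(\R)/\SL_2(\Z)$ gives an IRS of $\R^2\rtimes\R$.

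The next result applies for instance to $\Z^d\rtimes\SL_d(\Z)$ with $d\ge3$. See \cite{BV} for related results on characters of arithmetic groups.

\begin{cor}\label{cor:lattices}
Let $\Delta$ be a lattice in a connected Lie group with no simple quotient of real rank one. Then every ergodic IRS of $\Delta$ is uniformly distributed on a finite conjugacy class of subgroups.
\end{cor}

\subsection{IRSs of arbitrary connected Lie groups}

All of the above rests on a structure theorem that makes no assumption on $G$. We write $\Nor$ for normalizers in $G$.

\begin{thm}[Structure of IRSs]\label{thm:structure}
Let $H$ be a $G^+$-ergodic random subgroup of a connected Lie group $G$. There are closed connected subgroups $M\lhd Q$ normalized by $G^+$, with $Q/M$ amenable, and a connected normal semisimple Lie subgroup $S'$ of
\[\bar G=(\Nor(M)\cap\Nor(Q))/Q\]
without compact factors, such that almost surely:
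\begin{enumerate}
\item $H^0=M$, $H$ normalizes $Q$, and $(H\cap Q)/M$ is a cocompact lattice in $Q/M$;
\item $\bar H=HQ/Q$ is a discrete subgroup of $\bar G$ contained in $S'C$, where $C$ is the centralizer of $G^+$ in $\bar G$;
\item the image of $\bar H$ in the adjoint group $\Ad(S')$ is discrete.
\end{enumerate}
Moreover, $C$ is virtually solvable.
\end{thm}

If $G=G^+$, then $\bar G=G/Q$ and $C$ is its center. So every ergodic IRS is cocompact in the preimage of a discrete IRS of a reductive subquotient. The factor $C$ is needed because of the graphs of homomorphisms from lattices in $\SL_2(\R)$ to $\R$. We do not attempt to classify the discrete IRSs of rank one groups.

The theorem is modeled on the results of Auslander and Wang on lattices in groups with a radical \cite[Chapter VIII]{Rag}. From \cite{BBT} we take the ideas of applying Furstenberg's argument \cite{Fur} to the subspaces attached to $H$, and of conjugating a transverse subgroup by translations. Poincar\'e recurrence in $\Sub_G$ is also used in \cite{GL}. The main difficulty here is that $H$ need not have closed image modulo the nilradical.

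\subsection{IRSs of affine groups and parabolic subgroups}

For a lattice $\Lambda<\R^d$, let $\SL(\Lambda)$ be its stabilizer in $\SL_d(\R)$.

\begin{cor}\label{cor:affine}
Let $S\le\GL_d(\R)$ be a nontrivial connected semisimple group without compact factors that acts irreducibly, and let $H$ be a nontrivial ergodic IRS of $\R^d\rtimes S$. Then either
\begin{enumerate}
\item $H=\R^d\rtimes K$ for an IRS $K$ of $S$, or
\item $H\cap\R^d$ is almost surely a lattice in $\R^d$.
\end{enumerate}
If $S=\SL_d(\R)$, then in the second case $H$ is induced from an IRS of $\R^d\rtimes\SL(\Lambda)$ that meets $\R^d$ in a fixed lattice $\Lambda$.
\end{cor}

In \cite[Theorem 1.1]{BBT} the last conclusion is stated with $\Lambda\rtimes\SL(\Lambda)$ in place of $\R^d\rtimes\SL(\Lambda)$. We recover that statement for $d\ge3$, but it is false for $d=2$; see Remark \ref{rem:d2}.

Our last result applies to the Levi decomposition of any parabolic subgroup of any real semisimple algebraic group. The case of $\SL_d(\R)$ is treated in \cite[Theorem 1.3]{BBT}.

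\begin{thm}\label{thm:parabolic}
Let $P=U\rtimes R$ be a Lie group with $U$ simply connected and nilpotent. Suppose that the center of $R$ contains an element $a$ whose eigenvalues on $\fr u$ all lie in $(0,1)$. Then the IRSs of $P$ are exactly the $R$-invariant random subgroups $W\rtimes K$, where $W$ is a connected normal subgroup of $U$, and $K$ is a closed subgroup of $R$ that normalizes $W$ and acts trivially on $U/W$.
\end{thm}

\subsection{Plan of the paper}

Section \ref{sec:general} contains background, some lemmas on recurrence, and the proof of Theorem \ref{thm:structure}. In \S\ref{sec:higher} we prove Theorems \ref{thm:main} and \ref{thm:homog} and Corollary \ref{cor:lattices}. Affine groups and parabolic subgroups are the subject of \S\ref{sec:examples}.

\section{IRSs in general Lie groups}\label{sec:general}

\subsection{Background}

We write $[a,b]=aba^{-1}b^{-1}$ and denote the $k$th derived subgroup of $H$ by $H^{(k)}$. Connected Lie subgroups need not be closed, and they carry their own Lie topology. We use the following standard facts.

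\begin{enumerate}
\item[(F1)] A connected nilpotent Lie group $F$ has a unique maximal compact subgroup, which is a torus, and $F$ is simply connected if this torus is trivial. In that case connected Lie subgroups are closed. A discrete subgroup $\Lambda$ is then finitely generated, and is a cocompact lattice in the connected subgroup whose Lie algebra is spanned by $\log\Lambda$. An isomorphism between lattices of $F$ extends uniquely to an automorphism of $F$ \cite[Chapter II]{Rag}.
\item[(F2)] (Auslander) If $H$ is a discrete subgroup of a Lie group and $V$ is a closed connected solvable normal subgroup, then the identity component of $\overline{HV}$ is solvable \cite[Theorem 8.24]{Rag}.
\item[(F3)] For closed subgroups $H\le H'\le L$, the group $H$ has finite covolume in $L$ if and only if $H$ has finite covolume in $H'$ and $H'$ has finite covolume in $L$ \cite[Lemma 1.6]{Rag}.
\item[(F4)] For a Borel action of a Lie group on a standard Borel space, every ergodic invariant probability measure is carried by an invariant Borel set that carries no other invariant probability measure \cite{Var}.
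\end{enumerate}

The operations we apply to random subgroups are intersecting with a fixed closed subgroup, taking the closure of a continuous image, and taking a Lie algebra, a linear span or a generated closed subgroup. These are semicontinuous, and hence Borel.

For a connected Lie group $G$, fix a Levi decomposition $\fr g=\fr r\rtimes(\fr k\oplus\fr s)$, where $\fr k$ is compact and $\fr s$ has no compact ideals. Let $N$ be the nilradical and $S$ the connected subgroup with Lie algebra $\fr s$. Both are generated by $\Ad$-unipotent one-parameter subgroups, so $NS\le G^+$. Since $[\fr g,\fr r]\subset\fr n$, the subspace $\fr d=\fr n+\fr s$ is an ideal, and
\[\fr g/\fr n=\fr r/\fr n\oplus\fr k\oplus\fr s,\]
with the first summand central. A positive element acts trivially on the summand $\fr k$, because it acts there orthogonally with positive eigenvalues. Hence
\begin{equation}\label{eq:positive}
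\text{every positive element is a product $sc$, with $s\in S$ and $cN$ central in $G/N$.}
\end{equation}

\subsection{Recurrence and invariant measures}

The first lemma is a form of Furstenberg's argument \cite{Fur}.

\begin{lem}\label{lem:subspace}
Let $W$ be a finite dimensional real vector space.
\begin{enumerate}
\item[(a)] Suppose that $A\in\GL(W)$ has only positive real eigenvalues. If a subspace $X$ satisfies $A^{n_j}X\to X$ for some $n_j\to\infty$, then $AX=X$.
\item[(b)] Suppose that a Lie group $D$ acts linearly on $W$, and that the elements acting with positive real eigenvalues generate a dense subgroup. Then a random subspace with $D$-invariant law is almost surely fixed by $D$. If its law is ergodic, it is nonrandom.
\end{enumerate}
\end{lem}

\begin{proof}
Passing to an exterior power, assume that $X=\R w$ is a line. The Jordan form gives $A^nw=\lambda^nn^m(w_\infty+o(1))$ for some $\lambda>0$, some $m\geq0$ and some eigenvector $w_\infty$. So $A^nX$ converges to a fixed line, which must be $X$. For (b), apply Poincar\'e recurrence and (a) to countably many elements with positive eigenvalues that generate a dense subgroup.
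\end{proof}

Part (b) applies to the action of $G^+$ on any invariant subquotient $W$ of $\fr g$, and to its action on $\End(W)$ by conjugation.

\begin{lem}\label{lem:extend}
Let $D$ be a closed normal subgroup of a Lie group $P$, and let $H$ be a $D$-ergodic random subgroup with $DH=P$ almost surely. Then $H$ is an IRS of $P$.
\end{lem}

\begin{proof}
Let $\nu$ be the law of $H$, let $X$ be the $D$-invariant set given by (F4), and fix $x\in P$. Almost surely $x\in DH$, so $xHx^{-1}$ lies in the $D$-orbit of $H$. Thus $x_*\nu$ is carried by $X$. It is $D$-invariant because $D$ is normal, so it equals $\nu$.
\end{proof}

\subsection{Transverse subgroups}

\begin{lem}\label{lem:transverse}
Let $V$ be a closed normal subgroup of a Lie group, and suppose that $V$ is simply connected and nilpotent. Let $H$ be a discrete subgroup such that $HV$ is closed and $H\cap V=\{1\}$. Suppose that an element $g$ acts on $\fr v$ with positive real eigenvalues, that $[g,H]\subset V$, and that $g^{n_j}Hg^{-n_j}\to H$ for some $n_j\to\infty$. Then $g$ centralizes $H$.
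\end{lem}

\begin{proof}
Fix $h\in H$ and choose $h_j\in H$ with $g^{n_j}h_jg^{-n_j}\to h$. This conjugate lies in $h_jV$. The group $HV/V$ is closed and countable, hence discrete, so $h_jV=hV$ for large $j$. Then $h_j=h$. Therefore the elements $v_n=[g^n,h]\in V$ satisfy
\[v_{n_j}\to1,\qquad v_{n+1}=(gv_ng^{-1})\,v_1 .\]
Let $V_i$ be the lower central series of $V$, and suppose that $v_1\in V_i$. Then all $v_n$ lie in $V_i$. In the vector space $V_i/V_{i+1}$ we have $v_{n+1}=Av_n+v_1$, where $A$ has positive eigenvalues. Lemma \ref{lem:subspace}(a), applied to the linear map $(x,t)\mapsto(Ax+tv_1,t)$ and the line through $(0,1)$, gives $v_1\in V_{i+1}$. By induction $v_1=1$.
\end{proof}

\begin{remark}
Theorem 2.6 of \cite{BBT} asserts that an IRS of $\R^d\rtimes\Gamma$ that meets $\R^d$ trivially acts trivially on $\R^d$. This can fail when the projection to $\Gamma$ is not closed. Take the Heisenberg group $\R^2\rtimes\R$, where $t\cdot(y,z)=(y,z+ty)$. The plane $\{((0,z),t)\}$ is a normal subgroup on which conjugation acts by shears, so a Haar random unimodular lattice in this plane is an IRS. Almost surely it meets the factor $\R^2$ trivially and projects densely to $\R$. For this reason we must enlarge $H$ before we can apply Lemma \ref{lem:transverse}.
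\end{remark}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Statements about $H$ are understood to hold almost surely.

\medskip\noindent\emph{Step 1: the choice of $Q$.}
By Lemma \ref{lem:subspace}, applied to the Lie algebra of $H$, the group $M=H^0$ is nonrandom and normalized by $G^+$. Call a nonrandom closed connected subgroup $Q$ \emph{admissible} if $M\lhd Q$, the group $Q/M$ is amenable, $Q$ is normalized by $G^+$ and by $H$, and $Q/(H\cap Q)$ is compact. The group $M$ is admissible. Fix an admissible $Q$ of maximal dimension. Then conclusion 1 holds.

The group $HQ$ is the product of a compact set with $H$, so it is closed. Hence $\bar H$ is a countable closed subgroup of $\bar G$, and so it is discrete. It is again a $G^+$-ergodic random subgroup. Maximality of $Q$ has the following consequence.

\begin{quote}
$(\star)$ Let $Y\le\bar G$ be a nonrandom closed connected amenable subgroup, normalized by $G^+$ and by $\bar H$. If $Y/(\bar H\cap Y)$ is compact, then $Y$ is trivial.
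\end{quote}
Indeed, let $Q'$ be the preimage of $Y$ in $G$. Then $H\cap Q'$ is cocompact in $(H\cap Q')Q$, which is cocompact in $Q'$. So $Q'$ is admissible.

\medskip\noindent\emph{Step 2: $\bar H$ centralizes the image of the nilradical.}
Let $V\lhd\bar G$ be the closure of the image of $N$, and let $E$ be the identity component of $\overline{\bar HV}$. By Lemma \ref{lem:subspace}, $E$ is nonrandom and normalized by $G^+$. It is also normalized by $\bar H$, and it is solvable by (F2). Put $\Delta=\bar H\cap E$. Since $E$ is open in $\overline{\bar HV}$, the group $\Delta V$ is dense in $E$.

Let $F$ be the nilradical of $E$, which contains $[E,E]$. Applying $(\star)$ to its maximal compact subgroup shows that $F$ is simply connected. The span of $\log(\bar H\cap F)$ is nonrandom and $G^+$-invariant by Lemma \ref{lem:subspace}, and it is $\bar H$-invariant. By (F1), $(\star)$ applies to the corresponding connected subgroup. Thus $\bar H\cap F$ is trivial. In particular $\Delta$ is abelian, and so is $E/V$.

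The span of $\Ad(\Delta)$ is a commutative subalgebra of $\End(\bar{\fr g})$. By Lemma \ref{lem:subspace} it is invariant under conjugation by $G^+$, and hence by $V$. Fix $\delta\in\Delta$ and define $c:V\to V$ by $c(v)=[\delta,v]$. Both $\Ad(\delta)$ and $\Ad(v\delta^{-1}v^{-1})$ lie in the subalgebra, so $\Ad(c(v))$ commutes with $\Ad(\delta)$. Hence $\Ad(c^2(v))=1$, and $c^2(v)$ centralizes $\bar G^0$. As $\delta\in\bar G^0$, we get $c^3(v)=1$. Differentiating at $v=1$ gives
\[(\Ad\delta-1)^3=0\quad\text{on }\fr v.\]
The group $V$ acts trivially on the quotients of the lower central series of $\fr v$. So every element of $\Delta V$, and hence of $E$, acts unipotently on $\fr v$. Since $E/V$ is abelian, $E$ is nilpotent by Engel's theorem. Then $E=F$, so $\Delta$ is trivial and $E=V$.

We have shown that $V$ is simply connected, that $\bar H\cap V$ is trivial, and that $V$ is open in $\overline{\bar HV}$. In particular $\bar HV$ is closed, and by (F1) $V$ is the image of $N$. Apply Poincar\'e recurrence in $\Sub_{\bar G}$ and Lemma \ref{lem:transverse} to each $g$ in a countable dense subset of $V$. It follows that $\bar H$ centralizes $V$.

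\medskip\noindent\emph{Step 3: $\bar H\le S'C$.}
The image of $\fr d$ in $\bar{\fr g}$ is a $\bar G$-invariant ideal $\bar{\fr d}=\fr v\rtimes\bar{\fr s}$, where $\bar{\fr s}$ is the image of $\fr s$. Since $G$ is connected, it acts on $\fr d/\fr n$ by inner automorphisms. So $\bar G$ acts on $\bar{\fr d}/\fr v$ by inner automorphisms.

Let $\fr s'$ be the ideal of $\bar{\fr s}$ that centralizes $\fr v$. Suppose that $x+y$ centralizes $\fr v$, where $x\in\bar{\fr s}$ and $y\in\fr v$. Then $x$ acts trivially on the quotients of the lower central series of $\fr v$, so $x\in\fr s'$ by complete reducibility. Thus the centralizer of $\fr v$ in $\bar{\fr d}$ is $\fr z(\fr v)\oplus\fr s'$. Its derived algebra is $\fr s'$, which is therefore $\bar G$-invariant. Let $S'\lhd\bar G$ be the corresponding connected subgroup. As $\bar G$ acts on $\fr s'$ by inner automorphisms, every element of $\bar G$ is the product of an element of $S'$ and an element that centralizes $S'$.

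Write $h\in\bar H$ in this way as $h=sz$. By Step 2, $z$ centralizes $V$. So for $x\in\bar{\fr d}$, the vector $\Ad(z)x-x$ centralizes $\fr v$, and lies in $\fr v+\fr s'$. Hence $z$ acts trivially on $\bar{\fr d}/(\fr v+\fr s')$ and on $\fr s'$. It therefore acts trivially on the semisimple algebra $\bar{\fr d}/\fr v$, and commutes modulo $V$ with the image of $S$. By \eqref{eq:positive}, $z$ commutes modulo $V$ with the image of every positive element of $G$.

Fix such an image $g\in\bar G$, and write $g=tg_1$, where $t\in S'$ and $g_1$ centralizes $S'$. Then $g_1$ lies in the image of $G^+$, so it preserves the law of $\bar H$. It acts on $\fr v$ as $g$ does, hence with positive eigenvalues. For each $h=sz$ as above, $g_1$ commutes with $s$, and commutes with $z$ modulo $V$. So $[g_1,\bar H]\subset V$. By Poincar\'e recurrence and Lemma \ref{lem:transverse}, $g_1$ centralizes $\bar H$. Thus $z=s^{-1}h$ commutes with $g_1$, and also with $t$, and so with $g$. Countably many positive elements generate a dense subgroup of $G^+$, so $z\in C$. This proves conclusion 2.

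\medskip\noindent\emph{Step 4: $C$ is virtually solvable.}
We prove this for the centralizer $C_1\supseteq C$ of $\bar{\fr d}$ in $\bar G$. The ideal $\fr c_1\cap\bar{\fr d}$ is central in $\fr c_1$. The quotient of $\fr c_1$ by it is a subquotient of $\fr g/\fr d=\fr r/\fr n\oplus\fr k$, so it is the direct sum of an abelian algebra and a compact semisimple algebra. By complete reducibility, a Levi subalgebra of $\fr c_1$ is a compact ideal, and so it is characteristic. It generates a compact normal subgroup of $\bar G$, which is trivial by $(\star)$. Hence $C_1^0$ is solvable.

Let $\mathbf G$ be the Zariski closure of $\Ad(G)$ in $\GL(\fr g)$. Let $\mathbf A\le\mathbf G$ consist of the elements that preserve $\fr m$ and $\fr q$ and act trivially on $(\fr d+\fr q)/\fr q$. This is a real algebraic group, so its identity component $\mathbf A^0$ has finite index. The preimage of $C_1$ in $G$ is $A=\Ad^{-1}(\mathbf A)$. By Chevalley's theorem \cite[Corollary 7.9]{Borel}, the derived algebra of $\mathrm{Lie}(\mathbf G)$ lies in $\ad\fr g$. So the derived algebra of $\mathrm{Lie}(\mathbf A)$ lies in $\ad\fr a$, and $[\mathbf A^0,\mathbf A^0]\subset\Ad(A^0)$. The finite index subgroup $A_1=\Ad^{-1}(\mathbf A^0)$ of $A$ therefore satisfies $A_1^{(1)}\subset A^0Z(G)$ and $A_1^{(2)}\subset A^0$. The image of $A^0$ in $\bar G$ is $C_1^0$, so $C_1$ is virtually solvable.

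\medskip\noindent\emph{Step 5: the image in $\Ad(S')$ is discrete.}
Let $p:\bar G\to\Ad(S')$ be the action on $\fr s'$, and let $J$ be the identity component of $\overline{p(\bar H)}$. By Lemma \ref{lem:subspace}, $J$ is normal in $\Ad(S')$, so it is perfect. By Steps 3 and 4, there are a finite index subgroup $H_1\le\bar H$ and an integer $k$ with $H_1^{(k)}\subset S'$. The closure of $p(H_1)$ contains $J$. Hence the closure of $p(\bar H\cap S')$ contains $J^{(k)}=J$.

Choose an open identity neighborhood $O\subset S'$ such that no nontrivial commutator of two elements of $O$ lies in $\bar H$. The kernel of $p|_{S'}$ is central. So any two elements of $\bar H\cap S'$ with images in $p(O)$ commute. Passing to limits, the elements of $J\cap p(O)$ commute. Thus $J$ is both abelian and perfect, and so it is trivial.
\end{proof}

\section{IRSs of groups without rank one quotients}\label{sec:higher}

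We keep the notation of Theorem \ref{thm:structure}, and put $\Gamma=p(\bar H)$. The group $G^+$ maps onto $\Ad(S')$, so $\Gamma$ is an ergodic discrete IRS of $\Ad(S')$.

\subsection{Finite covolume}

\begin{prop}\label{prop:cofinite}
Suppose that $\Gamma$ is almost surely a lattice in $\Ad(S'')$, where $S''$ is a nonrandom connected normal subgroup of $S'$, possibly trivial. Suppose also that every finite index subgroup of the preimage $\tilde\Gamma$ of $\Gamma$ in $S''$ has finite abelianization. Then $\bar H\le S''C$, the group $\bar H\cap S''$ is a lattice in $S''$, and $H$ satisfies the conclusion in part 2 of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Since $\bar G$ acts on $S'$ by inner automorphisms, $S''$ is normal in $\bar G$ and $Z(S')\le C$. So $\bar H\le S''C$. Put $\Theta=\bar H\cap S''$. As $C$ is virtually solvable, $\Theta$ contains $H_1^{(k)}$ for some finite index subgroup $H_1\le\bar H$ and some $k$. By hypothesis, $p(H_1)^{(k)}$ has finite index in $\Gamma$. Hence $\Theta Z(S'')$ has finite index in $\tilde\Gamma$. Its quotient by $\Theta$ is abelian, and therefore finite. So $\Theta$ is a lattice in $S''$.

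Let $\bar L$ be the closure of $S''\bar H$. Push the invariant probability measure on $S''/\Theta$ forward to $\bar L/\bar H$. The result is $S''$-invariant. It is also $\bar H$-invariant, since conjugation by $\bar H$ preserves $S''$ and $\Theta$, and hence the measure on $S''/\Theta$. So it is $\bar L$-invariant, and $\bar H$ has finite covolume in $\bar L$.

If $h=sz$ with $s\in S''$ and $z\in C$, and $g$ is in the image of $G^+$, then $ghg^{-1}=(gsg^{-1})z\in S''h$. Thus $G^+$ normalizes $\bar L$, which is then nonrandom by ergodicity. Let $L\le\Nor(M)$ be the preimage of $\bar L$. The group $H/M$ is a cocompact lattice in $HQ/M$, and $HQ$ has finite covolume in $L$. By (F3), $H/M$ is a lattice in $L/M$.
\end{proof}

We use the Stuck--Zimmer theorem \cite{SZ} in the following form, which is a special case of \cite[Theorem 1.9]{FG}. \emph{If all simple factors of a connected center-free semisimple Lie group have real rank at least two, then every ergodic discrete IRS is a random conjugate of a lattice in a product of some of the simple factors.}

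\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume condition 1. Then all simple factors of $\fr s$, and hence of $\fr s'$, have real rank at least two. So $\Gamma$ is a lattice in $\Ad(S'')$ for some $S''$. The group $S''$ has property (T) even if its center is infinite \cite[Theorem 3.5.4]{BHV}. Its lattices therefore have finite abelianization, and Proposition \ref{prop:cofinite} applies.

Conversely, suppose that $G$ maps onto a center-free simple group $S_0$ of real rank one. A cocompact lattice in $S_0$ is a nonelementary hyperbolic group, so it has an infinite normal subgroup $\Delta$ of infinite index (see \cite[Example 1.2]{FG}). Induce $\Delta$ to an IRS of $S_0$, and let $H$ be its preimage in $G$. Since $G^+$ maps onto $S_0$, this $H$ is $G^+$-ergodic. A closed subgroup that contains $H$ and is normalized by $G^+$ is the preimage of a nontrivial normal subgroup of $S_0$, so it equals $G$. But $H$ does not have finite covolume in $G$.
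\end{proof}

\begin{remark}\label{rem:torus}
One can always arrange for $G^+$ to be cocompact. Let $G$ be simply connected. The identity component of the radical of the Zariski closure of $\Ad(G)$ is the product of a compact torus $T$ and a normal subgroup whose elements have positive eigenvalues. The torus $T$ acts on $G$ by automorphisms. For every $r$ in the radical of $G$ there is $t\in T$ such that $rt$ is positive in $G\rtimes T$. Hence $(G\rtimes T)^+$ is cocompact in $G\rtimes T$. Averaging an IRS of $G$ over $T$ gives an IRS of $G\rtimes T$, to which our theorems apply.
\end{remark}

Rank one factors can be allowed for irreducible actions, whenever the corresponding semisimple statement is known.

\begin{cor}\label{cor:irr}
Suppose that $S$ has finite center and real rank at least two, and that one of its simple factors has property (T) or is locally isomorphic to $\SL_2(\R)$. Let $H$ be an IRS of $G$ that is $NS_i$-ergodic for every simple factor $S_i$ of $S$. Then $H$ satisfies the conclusion in part 2 of Theorem \ref{thm:main}.
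\end{cor}

\begin{proof}
The group $N$ acts trivially on $\fr s'$. If some $S_i$ does too, then $\Gamma$ is nonrandom, hence normal, and hence trivial. Otherwise $\fr s'\cong\fr s$, and every simple factor of $\Ad(S')$ acts ergodically on the law of $\Gamma$. By \cite{SZ,Creutz,HT} and \cite[Theorem 2]{MY}, the stabilizers of such an action are almost surely trivial, the whole group, or irreducible lattices. Here the stabilizer is the normalizer of $\Gamma$. By Margulis' normal subgroup theorem \cite{Margulis}, $\Gamma$ is trivial or an irreducible lattice, and the hypothesis of Proposition \ref{prop:cofinite} on abelianizations holds.
\end{proof}

\begin{cor}\label{cor:components}
Let $G$ be a Lie group with finitely many components, such that $G^0$ has no simple quotient of real rank one. Then part 2 of Theorem \ref{thm:main} holds, with $G^+=(G^0)^+$.
\end{cor}

\begin{proof}
Let $L_0$ be the closed group generated by the $G^+$-conjugates of $H\cap G^0$. It is nonrandom and normalized by $G^+$ and by $H$. By Theorem \ref{thm:main} and (F3), $H\cap G^0$ has finite covolume in $L_0$, so $H$ has finite covolume in $HL_0$. In $\Nor(L_0)/L_0$, let $\Phi$ be the image of $H$, which is finite, and let $D$ be the closure of the image of $G^+$. The closed group $D\Phi$ is nonrandom, and $\Phi$ is an ergodic IRS of it by Lemma \ref{lem:extend}. An ergodic compact IRS of a Lie group lies in a compact normal subgroup \cite[Theorem 1.1]{CGGL}. By (F3), $H$ has finite covolume in the preimage of this subgroup. So it has finite covolume in the smaller closed group $L$ generated by its $G^+$-conjugates. This $L$ is nonrandom and normalizes $H^0$.
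\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattices}]
Induce the given IRS to the Lie group $G$, and let $H$ be a $G^+$-ergodic component. Then $H$ is discrete. Its image $\Gamma$ is a lattice in a semisimple group, so it is finitely generated. The kernel of $H\to\Gamma$ is an extension of a subgroup of $C$ by $H\cap Q$. The group $H\cap Q$ is virtually solvable by (F2), since $Q$ is compact modulo its radical. So the kernel is virtually solvable. Discrete solvable subgroups of connected Lie groups are finitely generated \cite{Mostow}, so $H$ is finitely generated. As $\Delta$ has only countably many finitely generated subgroups, the law of the original IRS is atomic. By ergodicity it is uniform on a finite orbit.
\end{proof}

\subsection{Homogeneity}

We use Ratner's theorem \cite{Ratner} in the following form; see \cite{Shah}. \emph{Let $A_0$ be a discrete subgroup of a connected Lie group $A$, and let $U\le A$ be generated by $\Ad$-unipotent one-parameter subgroups. Then every ergodic $U$-invariant probability measure on $A/A_0$ is the invariant measure on a closed orbit of a closed connected subgroup containing $U$.}

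\begin{proof}[Proof of Theorem \ref{thm:homog}]
Here $G=NS=G^+$, so $M$ is normal. Replacing $G$ by $G/M$, we may assume that $H$ is discrete. The group $Q$ is connected, normal and amenable, so it lies in $N$ and is simply connected and nilpotent. Let $S''$ be as in the proof of Theorem \ref{thm:main}. Since $\bar G=G/Q$ is simply connected, it splits as $S''\times\bar G_2$, and
\[\bar H\le S''\times Z(\bar G_2).\]
The preimage $G_2$ of $\bar G_2$ is a connected normal subgroup containing $N$. It is therefore generated by $\Ad$-unipotent one-parameter subgroups.

Let $\mu$ be the law of $H$ and let $\nu$ be a typical $G_2$-ergodic component of $\mu$. The group $E=HQ$ is normalized by $G_2$, so it is constant $\nu$-almost surely. The projection of $\bar H$ to $S''$ contains the lattice $\bar H\cap S''$ and lies in $\tilde\Gamma$. Hence $G_1=G_2E$ is closed and has finite covolume in $G$, and $E\lhd G_1$. By Lemma \ref{lem:extend}, $\nu$ is the law of an IRS of $G_1$. As $\nu$ is typical, it is carried by the $G$-invariant set that (F4) attaches to $\mu$. The IRS induced from $\nu$ is carried by the same set, so its law is $\mu$.

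It remains to identify $\nu$. It is carried by the set $X$ of discrete subgroups $H'\le E$ such that $H'Q=E$ and $H'\cap Q$ is a lattice in $Q$. The group $E/Q$ is a central extension of the lattice $\Gamma$ by a discrete central subgroup of the connected group $\bar G$. So it is finitely presented, and therefore so is every $H'\in X$. It follows that the pairs $(H',H'\to E/Q)$ fall into countably many isomorphism classes.

Let $\mathcal A$ be the group of automorphisms of $E$ that induce the identity on $E/Q$. Since $E/E^0=E/Q$ is finitely generated, $\mathcal A$ is a Lie group \cite{Hochschild}. Suppose that $H',H''\in X$ and that $\phi:H'\to H''$ is an isomorphism commuting with the maps to $E/Q$. By (F1), the restriction of $\phi$ to $H'\cap Q$ extends uniquely to an automorphism $\alpha$ of $Q$. Uniqueness gives
\[\alpha(hqh^{-1})=\phi(h)\alpha(q)\phi(h)^{-1}\qquad(h\in H',\ q\in Q).\]
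So $qh\mapsto\alpha(q)\phi(h)$ is a well defined element of $\mathcal A$ that takes $H'$ to $H''$. Thus $X$ is a countable union of $\mathcal A$-orbits, and hence of $\mathcal A^0$-orbits.

Conjugation maps $G_2$ into $\mathcal A^0$. By ergodicity, $\nu$ is carried by a single orbit $\mathcal A^0\cdot H_0$. The stabilizer of $H_0$ is discrete. Indeed, an element of it that is close to the identity fixes a finite generating set of $H_0$, hence fixes $Q$ pointwise by (F1), and so is trivial.

Finally, let $u\in G_2$ be $\Ad$-unipotent. We check that its image in $\mathcal A$ is $\Ad$-unipotent. The restriction map $\mathcal A\to\GL(\fr q)$ has as its kernel the finite dimensional vector space of cocycles $c:E/Q\to Z(Q)$, acting by $e\mapsto c(eQ)e$. The element $u$ acts on this kernel by $c\mapsto uc(\cdot)u^{-1}$, and on $\End(\fr q)$ by conjugation by $\Ad u$. Both actions are unipotent. So Ratner's theorem applies to $\nu$. It gives the group $B$, once we replace $H_0$ by a point of the closed orbit.
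\end{proof}

\section{IRSs of affine groups and parabolic subgroups}\label{sec:examples}

We write $\pr$ for the projection of a semidirect product to its second factor.

\begin{proof}[Proof of Corollary \ref{cor:affine}]
The group $G=\R^d\rtimes S$ equals $G^+$, and the centralizer of $\R^d$ in $G$ is $\R^d$. By irreducibility, every nontrivial connected normal subgroup contains $\R^d$. Apply Theorem \ref{thm:structure}. If $M$ is nontrivial, we are in the first case. Otherwise $Q$ is amenable, so it is $\R^d$ or trivial. If $Q=\R^d$, we are in the second case. If $Q$ is trivial, then so are $S'$ and $C=Z(G)$, and hence so is $H$.

Suppose that $S=\SL_d(\R)$ and that $H\cap\R^d$ is a lattice. By ergodicity its covolume is constant. So $H\mapsto H\cap\R^d$ is an equivariant map to the homogeneous space $G/(\R^d\rtimes\SL(\Lambda))$, for some $\Lambda$. The law of $H$ is therefore induced from its conditional measure on the fiber over $\Lambda$. Every subgroup in that fiber normalizes $\Lambda$, so it lies in $\R^d\rtimes\SL(\Lambda)$.
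\end{proof}

\begin{remark}\label{rem:d2}
A subgroup in this fiber is described by its projection $K\le\SL(\Lambda)$ together with a cocycle $K\to\R^d/\Lambda$.

If $d\ge3$, then $K$ is almost surely central or of finite index \cite{SZ}. In both cases $H^1(K,\R^d)=0$ \cite[Chapter IX]{Margulis}, so the compact Lie group $H^1(K,\R^d/\Lambda)$ is finite. Hence $H$ is conjugate into $\frac1n\Lambda\rtimes\SL(\Lambda)$ for some $n$. Only countably many subgroups arise in this way, and each has finitely many conjugates in that lattice. By ergodicity $H$ is a random conjugate of one of them, which gives \cite[Theorem 1.1]{BBT}.

If $d=2$, this fails. The matrices
\[a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\2&1\end{pmatrix}\]
freely generate a finite index subgroup of $\SL_2(\Z)$. Fix an irrational number $\theta$, and let $H$ be generated by $\Z^2$, $((0,\theta),a)$ and $(0,b)$. Freeness gives $H\cap\R^2=\Z^2$, so $H$ is a lattice in $\R^2\rtimes\SL_2(\R)$. Suppose that a conjugate of $H$ lies in some $\Lambda\rtimes\SL(\Lambda)$. After changing $\Lambda$, we may assume that the conjugating element is a translation $w$. Then $\Z^2\subset\Lambda\subset\Q^2$ and $(0,\theta)+(I-a)w\in\Lambda$. But the second coordinate of this vector is $\theta$. So a random conjugate of $H$ is an ergodic IRS of neither type listed in \cite[Theorem 1.1]{BBT}.
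\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:parabolic}]
A subgroup $W\rtimes K$ as in the statement is normalized by $U$. So an $R$-invariant random subgroup of this form is an IRS.

Conversely, let $H$ be an IRS of $P$. Almost surely $a^{n_j}Ha^{-n_j}\to H$ for some $n_j\to\infty$. If $ur\in H$ with $u\in U$ and $r\in R$, then $a^n(ur)a^{-n}\to r$, so $r\in H$. Hence $H=W\rtimes K$, where $W=H\cap U$ and $K=H\cap R=\pr H$.

By Lemma \ref{lem:subspace}, $W^0$ is almost surely normalized by $U$ and by $a$. Also, $a^{m_j}Wa^{-m_j}\to W$ for some $m_j\to\infty$. Suppose that $w\in W\setminus W^0$. In the simply connected nilpotent group $U/W^0$, the images of $a^{m_j}wa^{-m_j}$ are nontrivial and tend to the identity. Their powers therefore accumulate at every point of a nontrivial one-parameter subgroup. This subgroup must lie in the discrete group $W/W^0$, which is absurd. So $W$ is connected and normal in $U$.

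Finally, fix $u\in U$. The random subgroup $uHu^{-1}$ has the same law as $H$, so it almost surely contains its projection, which is $K$. It also contains $uKu^{-1}$. Thus $[u,K]\subset uHu^{-1}\cap U=W$. Letting $u$ range over a countable dense subset of $U$ shows that $K$ acts trivially on $U/W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{7s} M.~Ab\'ert, N.~Bergeron, I.~Biringer, T.~Gelander, N.~Nikolov, J.~Raimbault and I.~Samet. On the growth of $L^2$-invariants for sequences of lattices in Lie groups. \emph{Ann. of Math.} 185 (2017).

\bibitem{7s2} M.~Ab\'ert, N.~Bergeron, I.~Biringer, T.~Gelander, N.~Nikolov, J.~Raimbault and I.~Samet. On the growth of $L^2$-invariants of locally symmetric spaces, II: exotic invariant random subgroups in rank one. \emph{Int. Math. Res. Not.} (2020).

\bibitem{AGV} M.~Ab\'ert, Y.~Glasner and B.~Vir\'ag. Kesten's theorem for invariant random subgroups. \emph{Duke Math. J.} 163 (2014).

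\bibitem{BDL} U.~Bader, B.~Duchesne and J.~L\'ecureux. Amenable invariant random subgroups, with an appendix by P.~Wesolek. \emph{Israel J. Math.} 213 (2016).

\bibitem{BV} U.~Bader and I.~Vigdorovich. Charmenability and stiffness of arithmetic groups. arXiv:2208.07347.

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette. \emph{Kazhdan's property (T)}. Cambridge University Press, 2008.

\bibitem{BBT} I.~Biringer, L.~Bowen and O.~Tamuz. Invariant random subgroups of semidirect products. \emph{Ergodic Theory Dynam. Systems} 40 (2020). Numbering as in arXiv:1703.01282.

\bibitem{Borel} A.~Borel. \emph{Linear algebraic groups}, second edition. Springer, 1991.

\bibitem{Bowen} L.~Bowen. Random walks on random coset spaces with applications to Furstenberg entropy. \emph{Invent. Math.} 196 (2014).

\bibitem{CGGL} T.~Cohen, H.~Gl\"ockner, G.~Goffer and W.~Lederle. Compact invariant random subgroups. arXiv:2603.16022.

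\bibitem{Creutz} D.~Creutz. Stabilizers of actions of lattices in products of groups. \emph{Ergodic Theory Dynam. Systems} 37 (2017).

\bibitem{FG} M.~Fraczyk and T.~Gelander. Infinite volume and infinite injectivity radius. \emph{Ann. of Math.} 197 (2023). Numbering as in arXiv:2101.00640.

\bibitem{Fur} H.~Furstenberg. A note on Borel's density theorem. \emph{Proc. Amer. Math. Soc.} 55 (1976).

\bibitem{GL} Y.~Glasner and W.~Lederle. Strong subgroup recurrence and the Nevo--Stuck--Zimmer theorem. Preprint, 2022.

\bibitem{GS} V.~Ya.~Golodets and S.~D.~Sinel'shchikov. On the conjugacy and isomorphism problems for stabilizers of Lie group actions. \emph{Ergodic Theory Dynam. Systems} 19 (1999).

\bibitem{HT} Y.~Hartman and O.~Tamuz. Stabilizer rigidity in irreducible group actions. \emph{Israel J. Math.} 216 (2016).

\bibitem{Hochschild} G.~Hochschild. The automorphism group of a Lie group. \emph{Trans. Amer. Math. Soc.} 72 (1952).

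\bibitem{MY} S.~Machado and Y.~Yifrach. Local spectral gap and the Stuck--Zimmer conjecture. arXiv:2609.39424.

\bibitem{Margulis} G.~A.~Margulis. \emph{Discrete subgroups of semisimple Lie groups}. Springer, 1991.

\bibitem{Mostow} G.~D.~Mostow. On the fundamental group of a homogeneous space. \emph{Ann. of Math.} 66 (1957).

\bibitem{Rag} M.~S.~Raghunathan. \emph{Discrete subgroups of Lie groups}. Springer, 1972.

\bibitem{Ratner} M.~Ratner. On Raghunathan's measure conjecture. \emph{Ann. of Math.} 134 (1991).

\bibitem{Shah} N.~A.~Shah. Invariant measures and orbit closures on homogeneous spaces for actions of subgroups generated by unipotent elements. In \emph{Lie groups and ergodic theory (Mumbai, 1996)}. Tata Institute, 1998.

\bibitem{Shalom} Y.~Shalom. Invariant measures for algebraic actions, Zariski dense subgroups and Kazhdan's property (T). \emph{Trans. Amer. Math. Soc.} 351 (1999).

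\bibitem{SZ} G.~Stuck and R.~J.~Zimmer. Stabilizers for ergodic actions of higher rank semisimple groups. \emph{Ann. of Math.} 139 (1994).

\bibitem{Var} V.~S.~Varadarajan. Groups of automorphisms of Borel spaces. \emph{Trans. Amer. Math. Soc.} 109 (1963).

\bibitem{Vershik} A.~M.~Vershik. Totally nonfree actions and the infinite symmetric group. \emph{Mosc. Math. J.} 12 (2012).

\end{thebibliography}

\end{document}
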